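\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,enumerate,amsthm}
\newcommand{\eop}{\hspace*{\fill}~$\square$}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\real}{\mathbb{R}}
\newcommand{\setcond}[2]{\left\{ #1 : #2 \right\}}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}

\begin{document}
\title{The Number of Polynomial Inequalities Needed for \\ an Elementary Closed Set can be Determined Locally}
\author{Claude}
\date{Autonomous unpublished manuscript}
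\maketitle

\begin{abstract}
Br\"ocker and Scheiderer proved that every set $S$ given by finitely many non-strict polynomial inequalities in $\real^d$ can be given by $d(d+1)/2$ of them. We determine the least possible number for each individual $S$. It is the maximum, over all flags of irreducible algebraic sets, of a sum of local invariants. We deduce that $d(d-1)/2+1$ inequalities suffice if $S$ is convex or has constant local dimension, and that this many are needed for a suitable intersection of ellipsoids. This answers a question of Averkov and Br\"ocker. For sets cut out by hyperplanes and spheres $d$ inequalities suffice. If the coefficients are algebraic numbers, a shortest description of $S$ can be computed.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 14P10; Secondary: 12D15, 13J30, 52A20, 52B11.

\medskip
\noindent\emph{Key words and phrases.} Convex body; fan; polynomial; real spectrum; semi-algebraic set; Theorem of Br\"ocker and Scheiderer.

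\section{Introduction}

Let $R$ be a real closed field, for instance $R=\real$, and let $d\ge 1$. An \emph{elementary closed} (or basic closed) semi-algebraic set in $R^d$ is a set of the form
\begin{equation} \label{S:def}
 S=(q_1,\ldots,q_m)_{\ge 0}:=\setcond{x\in R^d}{q_1(x)\ge 0,\ldots,q_m(x)\ge 0}
\end{equation}
with $q_1,\ldots,q_m\in R[x]$. The elementary open set $(q_1,\ldots,q_m)_{>0}$ is defined analogously. By $s(S)$ we denote the least $n\ge 0$ such that $S=(p_1,\ldots,p_n)_{\ge 0}$ for some polynomials $p_1,\ldots,p_n$. The Theorem of Br\"ocker and Scheiderer asserts that $s(S)\le d(d+1)/2$, and this bound is attained; see \cite{Sch89}, \cite{Bro91}, \cite[Section~10.4]{BCR}. Averkov and Henk \cite{AH09} posed the problem of finding the optimal bound for a given class of sets $S$, together with an algorithm producing the polynomials. Here we solve this problem for each individual set.

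For elementary \emph{open} sets the corresponding number is well understood: $n\ge 1$ strict inequalities suffice if and only if they suffice generically on every irreducible algebraic set \cite{Sch89}, \cite[Chapter~V]{ABR}. This criterion fails for closed sets, since generically $d$ inequalities are always enough. To our knowledge, no substitute for it was known.

Let $V\subseteq R^d$ be an irreducible algebraic set, and let $W\subsetneq V$ be an algebraic set which is irreducible or empty. We write $s(S;V,W)$ for the number of inequalities needed to describe $S$ generically on $V$ near the generic part of $S\cap W$. More precisely, it is the least $n\ge 0$ such that
\begin{equation} \label{local:def}
 S\cap U\cap(V\setminus V')=(f_1,\ldots,f_n)_{>0}\cap U\cap (V\setminus V')
\end{equation}
for some $f_1,\ldots,f_n\in R[x]$, some algebraic set $V'\subsetneq V$, and some set $U$ of the following kind. If $W\neq\emptyset$, then $U$ is an open semi-algebraic set containing $(S\cap W)\setminus W'$ for some algebraic set $W'\subsetneq W$. If $W=\emptyset$, then $U=R^d$. Our main result reads as follows.

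\begin{theorem} \label{main:thm}
For every elementary closed set $S$ in $R^d$ one has
\begin{equation} \label{formula}
 s(S)=\max\ \sum_{j=1}^{r} s(S;V_j,V_{j+1}),
\end{equation}
where the maximum is taken over all flags $V_1\supsetneq\cdots\supsetneq V_r$ of irreducible algebraic subsets of $R^d$, and $V_{r+1}:=\emptyset$. \eop
\end{theorem}

We obtain Theorem~\ref{main:thm} from a criterion in terms of finite fans, which is valid in the real spectrum of every commutative ring (Theorem~\ref{ring:thm}). We give three applications.

Bosse, Gr\"otschel, and Henk \cite{BGH05} conjectured that $s(P)=d$ for every $d$-dimensional polytope $P$ in $\real^d$; the lower bound is in \cite{GH03}. The conjecture was proved for simple polytopes in \cite{AH11}, for $d\le 3$ in \cite{AH09}, and in general by Averkov and Br\"ocker \cite{AB12}. For bounded sets with few active constraints at each point see \cite{Ave08}, \cite{AB12}. Our criterion reduces the theorem on polyhedra to a dimension count, which gives more.

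\begin{theorem} \label{d:thm}
Let $S$ be given by \eqref{S:def}. Assume that, for every irreducible algebraic set $W\subseteq R^d$ of positive dimension, those $q_i$ which vanish on $W$ span a vector space of dimension at most $d-\dim W$. Then $s(S)\le d$. In particular, $s(S)\le d$ for every finite intersection $S$ of closed halfspaces, closed balls, and complements of open balls. \eop
\end{theorem}

Scheiderer's examples with $s(S)=d(d+1)/2$ have parts of all dimensions $1,\ldots,d$. Averkov and Br\"ocker \cite[Section~1]{AB12} therefore asked whether $d$ inequalities suffice for all sets of constant local dimension. The only results they report are Pauluhn's upper bounds $2$ and $4$ for $d=2$ and $d=3$. The answer is negative for every $d\ge 3$, even for convex bodies, and we find the exact bound.

\begin{theorem} \label{convex:thm}
Let $d\ge 2$ and $N:=d(d-1)/2+1$.
\begin{enumerate}[I.]
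\item If an elementary closed set $S$ in $R^d$ has empty interior or is the closure of its interior, then $s(S)\le N$. This covers all convex sets $S$ and all sets $S$ of constant local dimension.
\item There exist $N$ solid ellipsoids in $R^d$ whose intersection $E$ has non-empty interior and satisfies $s(E)=N$. \eop
\end{enumerate}
\end{theorem}

Finally, the criterion provides finite certificates for lower bounds on $s(S)$.

\begin{theorem} \label{alg:thm}
There is an algorithm which, given polynomials $q_1,\ldots,q_m$ with real algebraic coefficients, computes $n=s(S)$ for $S=(q_1,\ldots,q_m)_{\ge 0}\subseteq\real^d$ and returns polynomials $p_1,\ldots,p_n$ with $S=(p_1,\ldots,p_n)_{\ge 0}$. \eop
\end{theorem}

We make no claim on the running time or on the degrees. Earlier algorithms of a related kind decide whether a set is elementary \cite{ABV99} and whether two sets can be separated by a polynomial \cite{AAB99}.

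Section~\ref{sect:sketch} outlines the proof of Theorem~\ref{main:thm}. Sections~\ref{sect:rag} and~\ref{sect:fans} collect the known results that we use. In Section~\ref{sect:corners} we introduce chains of corners, which are the obstructions to short descriptions. Section~\ref{sect:cut} contains the key construction. The four theorems above are proved in Section~\ref{sect:proof}.

\section{A sketch of the proof} \label{sect:sketch}

\subsection{The lower bound}

Let $S=(p_1,\ldots,p_n)_{\ge 0}$ and $W\subsetneq V$. A polynomial $p_i$ vanishing on $V$ imposes no condition on $V$. A polynomial $p_i$ not vanishing on $W$ is positive near the generic part of $S\cap W$. Hence at least $s(S;V,W)$ of the $p_i$ vanish on $W$ but not on $V$. Different steps of a flag use different polynomials, so their contributions add up.

For example, $S=(x_1,\,x_2,\,x_2(x_1-2))_{\ge 0}$ is a quadrant with a segment of the axis $W=\{x_2=0\}$ attached to it. No single polynomial is positive on one side of $W$ near $(3,0)$, negative on the other side, and generically negative on both sides near $(1,0)$. Thus $s(S;R^2,W)=2$. Since $s(S;W,\emptyset)=1$, we get $s(S)=3$.

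\subsection{The upper bound}

A step of a flag that needs $c$ inequalities is detected by a \emph{corner} of order $c$. One may think of it as $2^c$ infinitesimal orthants, exactly one of which lies in $S$. Flags correspond to chains of corners. We call a corner \emph{critical} if it is the last member of a chain of the largest possible total order $k$. Our aim is a single polynomial $p$ which is non-negative on $S$ and negative somewhere on every critical corner. Relative to the ambient set $(p)_{\ge 0}$ all chains then have total order less than $k$, and induction applies. This strategy resembles the use of basic elements for generating modules \cite{EE73}.

There are three ingredients. First, Br\"ocker's generation formula yields a polynomial $g$ which serves all critical corners lying generically on one given variety. Second, if two polynomials serve the same corner, so does their sum. Third, a critical corner that degenerates towards a smaller variety carrying a critical corner leaves a critical corner behind. Thus $g$ is also correct near its variety, while farther away polynomials $f$ coming from larger varieties are correct. We join them by sums $b^2g+a^2f$, a device familiar from the proofs of the Theorem of Br\"ocker and Scheiderer \cite{Bro91}, \cite{Mar96}. Compactness shows that finitely many summands suffice.

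\section{Preliminaries from real algebraic geometry} \label{sect:rag}

The material of this section can be found in \cite[Chapters~1, 4, 7 and~10]{BCR}. Let $A$ be a commutative ring. For a prime ideal $\fp$ let $\kappa(\fp):=\Frac(A/\fp)$. A point $\alpha$ of the \emph{real spectrum} $\Sper A$ consists of a prime ideal $\supp\alpha$ and an ordering of $\kappa(\supp\alpha)$. We identify $\alpha$ with its sign function $\alpha:A\to\{-1,0,1\}$. Then $\Sper A$ is a closed subset of the product space $\{-1,0,1\}^A$, and hence a compact Hausdorff space. We use only this topology on $\Sper A$. Subsets of the form
$$(f_1,\ldots,f_n)_{\ge 0}:=\setcond{\alpha\in\Sper A}{\alpha(f_1)\ge 0,\ldots,\alpha(f_n)\ge 0}$$
are again called elementary closed.

A point $\beta$ is a \emph{specialization} of $\alpha$ if $\alpha(f)=\beta(f)$ for all $f\notin\supp\beta$. In this case $\supp\alpha\subseteq\supp\beta$, and $\beta$ is determined by $\alpha$ and $\supp\beta$. Elementary closed sets are closed under specialization.

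Let $\calO$ be a subring of $\kappa(\supp\alpha)$ which is convex with respect to $\alpha$. Then $\calO$ is a valuation ring, and $\alpha$ induces an ordering of its residue field. The convex subrings are totally ordered by inclusion, and every subring containing a convex subring is convex. If $\calO$ contains the image of $A$, the preimage in $A$ of its maximal ideal is called the \emph{center} of $\calO$. The point $\alpha$ has a specialization whose support is this center.

For a semi-algebraic set $X\subseteq R^d$ let $\widetilde X\subseteq\Sper R[x]$ be the set defined by the same sign conditions. For a prime ideal $\fp$ of $R[x]$ let $\dim\fp$ be the transcendence degree of $\kappa(\fp)$ over $R$.

\begin{proposition} \label{tilde}
The map $X\mapsto\widetilde X$ is a well-defined injective homomorphism of Boolean algebras. Moreover, the following statements hold.
\begin{enumerate}[I.]
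\item The supports of the points of $\Sper R[x]$ are the vanishing ideals of the irreducible algebraic subsets of $R^d$.
\item If $Z$ is the Euclidean closure of $X$, then $\widetilde Z$ consists of the specializations of the points of $\widetilde X$. In particular, if $U$ is open and a specialization of $\alpha$ lies in $\widetilde U$, then $\alpha\in\widetilde U$.
\item If $X\ne\emptyset$, then $\dim X=\max\{\dim\supp\alpha:\alpha\in\widetilde X\}$. \eop
\end{enumerate}
\end{proposition}

\section{Preliminaries from the theory of fans} \label{sect:fans}

By a \emph{fan} we mean a non-empty finite set $F\subseteq\Sper A$ whose points have a common support $\supp F$ and such that the pointwise product $\alpha\beta\gamma$ lies in $F$ for all $\alpha,\beta,\gamma\in F$. After choosing a neutral element $\alpha_0\in F$, the operation $(\alpha,\beta)\mapsto\alpha\beta\alpha_0$ makes $F$ a group isomorphic to some $\{\pm1\}^c$. If $\alpha_0(f)=1$, then $\alpha\mapsto\alpha(f)$ is a character of this group.

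We need the following results on fields. For the first theorem see \cite{Bro76}, \cite{Bro74}, \cite[Chapter~VI]{ABR}. The second one is the generation formula; see \cite{Bro84}, \cite[Chapter~IV]{ABR}, \cite[Chapter~3]{Mar96}.

\begin{theorem}[Br\"ocker] \label{triv}
Let $K$ be a field and $F\subseteq\Sper K$ a fan.
\begin{enumerate}[I.]
\item There is a valuation ring $\calO$ of $K$, convex for all $\alpha\in F$, on whose residue field $F$ induces at most two orderings. We say that $\calO$ \emph{trivializes} $F$.
\item If $K$ has transcendence degree $e$ over a real closed field, then $|F|\le 2^e$. \eop
\end{enumerate}
\end{theorem}

\begin{theorem}[Br\"ocker] \label{generation}
Let $K$ be a field, let $\emptyset\ne S\subseteq Y$ be elementary closed subsets of $\Sper K$, and let $c\ge 1$. If $|F|\le 2^c\,|F\cap S|$ for every fan $F\subseteq Y$ meeting $S$, then there exist $g_1,\ldots,g_c\in K\setminus\{0\}$ with $S=\setcond{\alpha\in Y}{\alpha(g_1)=\cdots=\alpha(g_c)=1}$. \eop
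\end{theorem}

We also recall the Baer--Krull construction \cite[Section~10.1]{BCR}. Let $C$ be a Noetherian domain and let $t_1,\ldots,t_n\in C$, $n\ge 0$, be such that
\begin{equation} \label{params}
 (0)\subsetneq(t_1)\subsetneq\cdots\subsetneq(t_1,\ldots,t_n)=:\ft\quad\mbox{are prime ideals.}
\end{equation}
A non-zero $z\in\Frac C$ is a power of $t_1$ times a unit of the discrete valuation ring $C_{(t_1)}$. Passing to the residue of this unit and continuing with $t_2,\ldots,t_n$, we obtain an exponent vector $v(z)\in\mathbb{Z}^n$ and a leading coefficient $\mathrm{lc}(z)\in\kappa(\ft)$. For every ordering $\gamma$ of $\kappa(\ft)$ and every $\varepsilon\in\{\pm1\}^n$ the formula
\begin{equation} \label{monomial}
 \alpha_{\gamma,\varepsilon}(z):=\gamma(\mathrm{lc}(z))\,\varepsilon^{v(z)}
\end{equation}
defines an ordering of $\Frac C$. If $n\ge 1$, the ring $C_{(t_1)}$ is convex for it. Given two orderings $\gamma_1,\gamma_{-1}$ of $\kappa(\ft)$, not necessarily distinct, the map $(\delta,\varepsilon)\mapsto\alpha_{\gamma_\delta,\varepsilon}$ on $\{\pm1\}^{n+1}$ preserves products of three elements. Hence it maps cosets of subgroups onto fans.

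\section{Chains of corners} \label{sect:corners}

In this section and the next one, $A$ is an arbitrary commutative ring and $S\subseteq Y$ are elementary closed subsets of $\Sper A$, with $S=(q_1,\ldots,q_m)_{\ge 0}$. Let
$$T:=\setcond{f\in A}{\alpha(f)\ge 0\mbox{ for all }\alpha\in S}.$$

A \emph{corner} of \emph{order} $\ord F=c\ge 1$ is a fan $F\subseteq Y$ of one of the following two kinds.
\begin{itemize}
\item $|F|=2^c$, and exactly one point of $F$ lies in $S$. We call this point the \emph{apex} and take it as the neutral element.
\item $c=1$, and $F$ consists of a single point, which is not in $S$.
\end{itemize}
In the first case the characters given by the $q_i\notin\supp F$ have trivial common kernel. So the points of a corner are always distinguished by the signs of $q_1,\ldots,q_m$. We say that $f\in A$ \emph{cuts} $F$ if $\alpha(f)=-1$ for some $\alpha\in F$.

A corner $F$ \emph{leans on} a prime ideal $\fq$ if every point of $F$ has a specialization which lies in $S$ and has support $\fq$. In this case $\supp F\subsetneq\fq$, because $F\not\subseteq S$, and
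\begin{equation} \label{positive}
 \mbox{every $f\in T\setminus\fq$ is positive at all points of $F$.}
\end{equation}
A \emph{chain} is a sequence $F_1,\ldots,F_r$ of corners, $r\ge 0$, such that for each $j<r$ the corner $F_j$ leans on some prime ideal $\fq_j\subseteq\supp F_{j+1}$. Its \emph{weight} is $\ord F_1+\cdots+\ord F_r$. The following theorem is the general form of our main result.

\begin{theorem} \label{ring:thm}
The least $n$ such that $S=Y\cap(p_1,\ldots,p_n)_{\ge 0}$ for some $p_1,\ldots,p_n\in A$ is equal to the largest weight of a chain. \eop
\end{theorem}

Its proof is completed in Subsection~\ref{sect:formula}. We start with the easy inequality.

\begin{lemma} \label{lower}
\begin{enumerate}[I.]
\item Let $F$ be a corner and let $f_1,\ldots,f_n\in A$ satisfy $F\cap S=\setcond{\alpha\in F}{\alpha(f_1)=\cdots=\alpha(f_n)=1}$. Then $n\ge\ord F$. If $n=\ord F$, then no $f_i$ is positive on all of $F$.
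\item If $S=Y\cap(p_1,\ldots,p_n)_{\ge 0}$, then every chain has weight at most $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Part I.} This is clear if $F$ is a single point. Otherwise the $f_i$ define characters of $F$ with trivial common kernel. These span the character group, which is a vector space of dimension $\ord F$ over the field with two elements.

\emph{Part II.} Put $\fq_r:=A$ and $I_j:=\setcond{i}{p_i\in\fq_j\setminus\supp F_j}$. The sets $I_j$ are pairwise disjoint. In view of \eqref{positive}, a point of $F_j$ lies in $S$ if and only if all $p_i$ with $i\in I_j$ are positive at it. By Part~I, $|I_j|\ge\ord F_j$.
\end{proof}

Thus there is a largest weight $k$ of a chain, and $k\le m$. For a prime ideal $\fp$ let $\nu(\fp)$ be the largest weight of a chain which is empty or whose last corner leans on a prime ideal contained in $\fp$. If $\fp=\supp F$ for a corner $F$, then $F$ can be appended to every such chain. Hence
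\begin{align}
 \nu(\fp)&\le\nu(\fq) &&\mbox{if $\fp\subseteq\fq$,} \label{nu1}\\
 \nu(\supp F)+\ord F&\le\nu(\fq) &&\mbox{if $F$ leans on $\fq$,} \label{nu2}\\
 \nu(\supp F)+\ord F&\le k &&\mbox{for every corner $F$.} \label{nu3}
\end{align}
A corner is \emph{critical} if equality holds in \eqref{nu3} or, equivalently, if it is the last member of a chain of weight $k$. Let $\calC$ be the set of critical corners. To give it a topology, we list the points of each corner in all possible orders. In this way $\calC$ is regarded as a subset of the disjoint union of the spaces $(\Sper A)^n$, $n\le 2^k$.

\begin{lemma} \label{compact}
The space $\calC$ is compact. For $f\in A$, each of the conditions ``$f\in\supp F$'' and ``$f$ cuts $F$'' defines an open and closed subset of $\calC$. For a prime ideal $\fq$ the set $\calC(\fq):=\setcond{F\in\calC}{\supp F\subseteq\fq}$ is closed.
\end{lemma}
\begin{proof}
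The second and third assertions follow from the definition of the product topology. For the same reason, the relations ``$\supp\alpha\subseteq\supp\beta$'', ``$\beta$ is a specialization of $\alpha$'' and ``$\alpha\beta\gamma=\delta$'' are closed.

The one-point corners form the closed set $Y\setminus S$. A tuple of $2^c$ points of $Y$ lists a corner with an apex if and only if the following hold: the entries have the same support, exactly one entry lies in $S$, the entries give pairwise distinct sign vectors to $(q_1,\ldots,q_m)$, and the product of any three entries is an entry. These conditions are closed.

Now fix $r$ and the cardinalities of $F_1,\ldots,F_r$ so that the weight is $k$; there are finitely many such choices. Consider the tuples which list such a chain together with the specializations witnessing that $F_j$ leans on $\fq_j$ for $j<r$. They form a closed subset of a finite power of $\Sper A$. Projecting to the last corner, we see that $\calC$ is a finite union of compact sets.
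\end{proof}

\section{Cutting the critical corners} \label{sect:cut}

This section is devoted to the following proposition.

\begin{proposition} \label{cut:prop}
There exists $p\in T$ which cuts every critical corner. \eop
\end{proposition}

We prepare the proof by four lemmas.

\begin{lemma} \label{sum}
Let $F$ be a corner and $f,g\in T$. Assume that $f$ cuts $F$, and that $g$ cuts $F$ or lies in $\supp F$. Then $f+g$ cuts $F$.
\end{lemma}
\begin{proof}
This is clear if $g\in\supp F$ or if $F$ is a single point. Otherwise $f$ and $g$ are positive at the apex and define non-trivial characters of $F$. A group is not the union of two proper subgroups, so $f$ and $g$ are both negative at some point of $F$.
\end{proof}

\begin{lemma} \label{field}
If $\fq$ is the support of a critical corner, then some $g\in T\setminus\fq$ cuts all critical corners with support $\fq$.
\end{lemma}
\begin{proof}
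Put $c:=k-\nu(\fq)\ge 1$. By \eqref{nu3}, the corners with support $\fq$ have order at most $c$, and the critical ones have order $c$. Let $S_\fq\subseteq Y_\fq\subseteq\Sper\kappa(\fq)$ be the sets of points of $S$ and $Y$ with support $\fq$. We first find a non-zero $g_1\in\kappa(\fq)$ which is positive on $S_\fq$ and cuts all critical corners with support $\fq$.

If $S_\fq=\emptyset$, take $g_1:=-1$. Otherwise let $F\subseteq Y_\fq$ be a fan meeting $S$, and choose its neutral element in $S$. Then $F\cap S$ is a subgroup, and a complement of it is either trivial or a corner. Hence $|F|\le 2^c|F\cap S|$, and Theorem~\ref{generation} yields $g_1,\ldots,g_c$ describing $S_\fq$ in $Y_\fq$. After multiplication by squares they lie in $A/\fq$. By Lemma~\ref{lower}(I), $g_1$ is as required.

The element $g_1$ is positive in every ordering of $\kappa(\fq)$ in which all $q_i$ are non-negative, and $\kappa(\fq)$ has characteristic zero. By the Artin--Schreier theorem, $g_1$ is a finite sum of terms $z^2q_1^{e_1}\cdots q_m^{e_m}$ with $z\in\kappa(\fq)$ and $e_i\in\{0,1\}$. We multiply by the square of a common denominator of the elements $z$ and lift the resulting sum termwise to $A$. This gives $g$.
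\end{proof}

\begin{lemma} \label{spec1}
Let $F$ be a critical corner and $\fp'$ a prime ideal with $\nu(\fp')<k$. Assume that every $\alpha\in F$ has a specialization $\alpha'$ with support $\fp'$. Then the set $\setcond{\alpha'}{\alpha\in F}$ contains a critical corner.
\end{lemma}
\begin{proof}
Let $\fp:=\supp F$ and $c:=\ord F$, so that $\nu(\fp)=k-c$. All $\alpha'$ lie in $Y$.

\emph{Case 1: $F=\{\alpha\}$.} If $\alpha'\in S$, then \eqref{nu2} gives $\nu(\fp')\ge k$, which is excluded. Thus $\{\alpha'\}$ is a corner. It is critical, since $\nu(\fp')\ge k-1$ by \eqref{nu1}.

\emph{Case 2: $F$ has an apex.} The map $\alpha\mapsto\alpha'$ preserves products of three points, so it is a group homomorphism onto a fan. The set
\begin{equation} \label{G:def}
 G:=\setcond{\alpha\in F}{\alpha'\in S}=\setcond{\alpha\in F}{\alpha(q_i)=1\mbox{ for all }q_i\notin\fp'}
\end{equation}
is a subgroup of $F$, say with $2^e$ elements. If $e\ge 1$, then $G$ is a corner of order $e$ leaning on $\fp'$. By \eqref{nu2}, or by \eqref{nu1} if $e=0$, we get
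\begin{equation} \label{gain}
 \nu(\fp')\ge\nu(\fp)+e=k-(c-e).
\end{equation}
In particular, $c-e\ge 1$. Let $H$ be a complement of $G$ in $F$. The apex is the only $\alpha\in H$ with $\alpha'\in S$. Hence $H$ is mapped injectively onto a corner of order $c-e$ with support $\fp'$. By \eqref{gain}, this corner is critical.
\end{proof}

Let $\fq$ be a prime ideal and let $\supp\alpha\subseteq\fq$. Let $B$ be the image of the local ring $A_\fq$ in $\kappa(\supp\alpha)$, and let
\begin{equation} \label{hull}
 \calO_\alpha:=\setcond{y\in\kappa(\supp\alpha)}{|y|\le z\mbox{ in the ordering $\alpha$ for some }z\in B}
\end{equation}
be the smallest convex subring containing $B$. We denote by $\hat\alpha$ the specialization of $\alpha$ supported at the center of $\calO_\alpha$. The elements of $A\setminus\fq$ are units of $B$. Hence the center of every valuation ring containing $B$ is contained in $\fq$. In particular, $\supp\hat\alpha\subseteq\fq$.

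\begin{lemma} \label{spec2}
Let $\nu(\fq)<k$ and $F\in\calC(\fq)$. Then $\setcond{\hat\alpha}{\alpha\in F}$ contains a critical corner.
\end{lemma}
\begin{proof}
By \eqref{nu1}, we have $\nu(\fp')<k$ for all prime ideals $\fp'\subseteq\fq$. Let $\calO$ be a valuation ring trivializing $F$.

\emph{Case 1: $B\not\subseteq\calO$.} For $\alpha\in F$ the convex rings $\calO$ and $\calO_\alpha$ are comparable, so $\calO\subseteq\calO_\alpha$. The ring $\calO[B]$ is convex for $\alpha$ and lies between $B$ and $\calO_\alpha$. Hence $\calO_\alpha=\calO[B]$ for all $\alpha\in F$. Thus all $\hat\alpha$ have the same support, and Lemma~\ref{spec1} applies.

\emph{Case 2: $B\subseteq\calO$.} Let $\fp'\subseteq\fq$ be the center of $\calO$, and let $\alpha'$ be the specialization of $\alpha\in F$ with support $\fp'$. There are at most two distinct points $\alpha'$. By Lemma~\ref{spec1} they include a critical corner, whose order must be $1$. So $\nu(\fp')=k-1$ and $\alpha'\notin S$ for some $\alpha\in F$. This means that $\{\alpha'\}$ is a critical corner. Since $\calO_\alpha\subseteq\calO$, we have $\fp'\subseteq\supp\hat\alpha$, and $\hat\alpha$ is a specialization of $\alpha'$. A second application of Lemma~\ref{spec1} shows that $\{\hat\alpha\}$ is a critical corner.
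\end{proof}

\begin{proof}[Proof of Proposition~\ref{cut:prop}]
Let
$$M:=\setcond{f\in T}{\mbox{for every $F\in\calC$, either $f$ cuts $F$ or $f\in\supp F$}}.$$
The set $M$ contains $0$ and is closed under multiplication by squares. By Lemma~\ref{sum}, it is closed under addition. It suffices to show that the closed set $\calC_0:=\setcond{F\in\calC}{M\subseteq\supp F}$ is empty. Indeed, in that case Lemma~\ref{compact} gives finitely many elements of $M$ such that each critical corner is cut by one of them. By Lemma~\ref{sum}, their sum cuts every critical corner.

Assume that $\calC_0\ne\emptyset$. If $(\fq_i)$ is a totally ordered family of supports of members of $\calC_0$, then the non-empty nested compact sets $\calC_0\cap\calC(\fq_i)$ have a common element. By Zorn's Lemma, there is a minimal ideal $\fq$ among the supports of members of $\calC_0$. We have $M\subseteq\fq$ and $\nu(\fq)<k$. Choose $g$ as in Lemma~\ref{field}. In three steps we construct an element of $M\setminus\fq$, which is a contradiction.

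\emph{Step 1: Every $F\in\calC(\fq)$ is cut by some $b^2g+f$ with $b\in A\setminus\fq$ and $f\in M$.} By Lemma~\ref{spec2}, there is a critical corner $F'\subseteq\setcond{\hat\alpha}{\alpha\in F}$. If $\supp F'=\fq$, then $g$ cuts $F'$ and hence also $F$, so we can take $b=1$ and $f=0$.

Otherwise $\supp F'\subsetneq\fq$, and $F'\notin\calC_0$ by the minimality of $\fq$. So some $f_0\in M$ cuts $F'$, say $\hat\alpha(f_0)=-1$ with $\alpha\in F$. Then $\alpha(f_0)=-1$, and $f_0$ is a unit of $\calO_\alpha$. By \eqref{hull}, there is $z\in B$ such that $|g/f_0|\le z<(1+z^2)^2$ in the ordering $\alpha$. Write $1+z^2=a/b$ with $a\in A$ and $b\in A\setminus\fq$. Then $b^2g+a^2f_0$ is negative at $\alpha$.

\emph{Step 2: Some $h\in T\setminus\fq$ cuts all $F\in\calC(\fq)$.} By Step~1 and compactness, there are finitely many $h_i=b_i^2g+f_i$ with $b_i\notin\fq$ and $f_i\in M$ such that each $F\in\calC(\fq)$ is cut by one of them. Put $b:=\prod_j b_j$, $c_i:=\prod_{j\ne i}b_j$, and
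$$h:=b^2g+\sum_i c_i^2f_i.$$
For each $i$ we have $c_i\notin\fq$ and $h\in c_i^2h_i+M$. By Lemma~\ref{sum}, $h$ cuts every $F\in\calC(\fq)$. Since $M\subseteq\fq$ and $b^2g\notin\fq$, we have $h\notin\fq$.

\emph{Step 3: One has $a^2h\in M$ for some $a\in A\setminus\fq$.} The critical corners not cut by $h$ form a compact set. By Step~2, the support of each of them contains an element outside $\fq$. By Lemma~\ref{compact}, finitely many such elements serve all these corners. Let $a$ be their product. Then $a^2h$ cuts every critical corner whose support does not contain $a$. So $a^2h\in M\setminus\fq$.
\end{proof}

\section{Proofs of the main results} \label{sect:proof}

\subsection{The formula} \label{sect:formula}

\begin{proof}[Proof of Theorem~\ref{ring:thm}]
Let $k$ be the largest weight of a chain. By Lemma~\ref{lower}(II), at least $k$ elements are needed. We show by induction on $k$ that $k$ elements suffice. If $k=0$, there are no one-point corners, and so $S=Y$.

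Let $k\ge 1$. Choose $p$ as in Proposition~\ref{cut:prop} and put $Y':=Y\cap(p)_{\ge 0}\supseteq S$. A non-empty chain for the pair $(S,Y')$ is a chain for $(S,Y)$ whose last corner is not cut by $p$. This corner is not critical, so the chain has weight at most $k-1$. By induction, $S=Y'\cap(p_1,\ldots,p_{k-1})_{\ge 0}$ for suitable $p_1,\ldots,p_{k-1}\in A$.
\end{proof}

In the rest of the paper $A=R[x]$, the set $S\subseteq R^d$ is given by \eqref{S:def}, and corners refer to the pair $\widetilde S\subseteq\Sper A$. By Proposition~\ref{tilde} and Theorem~\ref{ring:thm}, $s(S)$ is the largest weight of a chain.

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Let $S=(p_1,\ldots,p_n)_{\ge 0}$, and let $V\supsetneq W$ be consecutive members of a flag. Let $U$ be the set on which all $p_i$ not vanishing on $W$ are positive; for $W=\emptyset$ this is $R^d$. Let $V'$ be the zero set in $V$ of the product of the $p_i$ not vanishing on $V$, and for $W\ne\emptyset$ define $W'$ in the same way. Then $U$ is admissible, and \eqref{local:def} holds with those $p_i$ which vanish on $W$ but not on $V$. Each index $i$ is used for at most one step of the flag. Hence every sum in \eqref{formula} is at most $s(S)$.

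Conversely, assume $s(S)\ge 1$ and take a chain $F_1,\ldots,F_r$ of weight $s(S)$. Let $V_j$ and $W_j$ be the zero sets of $\supp F_j$ and $\fq_j$, with $W_r:=\emptyset$. Deleting repetitions from $V_1\supsetneq W_1\supseteq V_2\supsetneq W_2\supseteq\cdots$ gives a flag. So it suffices to show that $s(S;V_j,W_j)\ge\ord F_j$.

Assume that \eqref{local:def} holds for $V=V_j$ and $W=W_j$, and let $\alpha\in F_j$. Then $\alpha\in\widetilde V\setminus\widetilde{V'}$. If $j<r$, then $\alpha$ has a specialization in $\widetilde S$ with support $\fq_j$. It lies in $(\widetilde S\cap\widetilde W)\setminus\widetilde{W'}\subseteq\widetilde U$, so $\alpha\in\widetilde U$ by Proposition~\ref{tilde}(II). If $j=r$, then trivially $\alpha\in\widetilde U$. Consequently, a point of $F_j$ lies in $\widetilde S$ if and only if $f_1,\ldots,f_n$ are positive at it. Lemma~\ref{lower}(I) gives $n\ge\ord F_j$.
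\end{proof}

\begin{Remark}
The number $s(S)$ is local for the Zariski topology: if $R^d$ is covered by Zariski open sets on each of which $S$ is described by $n$ non-strict inequalities, then $s(S)\le n$. Indeed, given a flag, one of these open sets meets its smallest non-empty member. The first paragraph of the above proof then applies, once the points outside this open set are added to $V'$ and $W'$.
\end{Remark}

We record two facts for later use. By Theorem~\ref{triv}(II), every corner satisfies
\begin{equation} \label{ord:dim}
 \ord F\le\max\{1,\dim\supp F\}.
\end{equation}
Moreover, every chain satisfies
\begin{equation} \label{q:dim}
 \dim\fq_j\ge 1\qquad\mbox{for }j<r.
\end{equation}
Otherwise $\fq_j$ would be the maximal ideal of a point of $S$. This would be the only point of $\Sper A$ whose support contains $\fq_j$, in contradiction to $F_{j+1}\not\subseteq\widetilde S$.

\subsection{The case of sets cut out by hyperplanes and spheres}

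\begin{proof}[Proof of Theorem~\ref{d:thm}]
For a prime ideal $\fp$ let $\rho(\fp)$ be the dimension of the linear span of those $q_i$ which lie in $\fp$. We claim that
\begin{equation} \label{rank}
 \ord F\le e:=\rho(\fq)-\rho(\supp F)\qquad\mbox{if $F$ leans on $\fq$.}
\end{equation}
Some $q_i$ cuts $F$, and by \eqref{positive} it lies in $\fq\setminus\supp F$. So $e\ge 1$. The images in $\kappa(\supp F)$ of the $q_i\in\fq$ span a space of dimension at most $e$. Hence they generate a field of transcendence degree at most $e$ over $R$. By \eqref{positive}, their signs distinguish the points of $F$. Thus $F$ restricts injectively to a fan of this field, and $|F|\le 2^e$ by Theorem~\ref{triv}(II). This proves \eqref{rank}.

Consider a chain $F_1,\ldots,F_r$. If $r\le 1$, its weight is at most $d$ by \eqref{ord:dim}. Otherwise put $\fq:=\fq_{r-1}$. By \eqref{rank}, the orders of $F_1,\ldots,F_{r-1}$ add up to at most $\rho(\fq)$. By \eqref{ord:dim} and \eqref{q:dim}, we have $1\le\ord F_r\le\dim\fq$. So the weight is at most $\rho(\fq)+\dim\fq\le d$.

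For the last assertion let all $q_i$ be linear combinations of $1,x_1,\ldots,x_d,\|x\|^2$. Let $W$ be irreducible with $\dim W\ge 1$, let $L$ be the span of the $q_i$ vanishing on $W$, and let $L_0$ be the space of affine functions in $L$. The zero set of $L_0$ is an affine space of dimension $d-\dim L_0$ containing $W$. This settles the case $L=L_0$. If $L\ne L_0$, then $\dim L=\dim L_0+1$, and an element of $L\setminus L_0$ vanishes on no line. Hence $\dim W\le d-\dim L_0-1=d-\dim L$.
\end{proof}

\subsection{The case of convex sets and sets of constant local dimension}

\begin{proof}[Proof of Theorem~\ref{convex:thm}]
\emph{Part I.} We first observe that a chain with $\dim\supp F_1\le e$, where $e\ge 1$, has weight at most $e(e+1)/2$. The dimensions of the supports decrease strictly, so this follows from \eqref{ord:dim} unless $r\ge 2$ and $\dim\supp F_r=0$. In that case $\dim\supp F_{r-1}\ge 2$ by \eqref{q:dim}, and the weight is at most $(e+\cdots+2)+1$. For $e=d$ this recovers the bound of Br\"ocker and Scheiderer.

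Now let $F_1,\ldots,F_r$ be a non-empty chain. If $\supp F_1\ne(0)$, its weight is at most $N-1$. If $r=1$, its weight is at most $d\le N$. So assume $\supp F_1=(0)$ and $r\ge 2$, and put $e:=\dim\fq_1\ge 1$. The weight is at most $\ord F_1+e(e+1)/2$. For $e\le d-2$ this is at most $d+(d-1)(d-2)/2=N$. It remains to show that $\ord F_1=1$ if $e=d-1$.

If $S$ has empty interior, then no point of $\widetilde S$ has support $(0)$, and $F_1$ is a single point. Let $S$ be the closure of its interior. We have $\fq_1=(\pi)$ for an irreducible polynomial $\pi$, and the set $\setcond{x\in S}{\pi(x)\ne 0}$ is dense in $S$. Let $\alpha\in F_1$, and let $\beta\in\widetilde S$ be its specialization with support $(\pi)$. By Proposition~\ref{tilde}(II), $\beta$ is a specialization of some $\alpha^*\in\widetilde S$ with $\alpha^*(\pi)\ne 0$.

Write each non-zero $q_i$ as $\pi^{e_i}u_i$ with $u_i\notin(\pi)$. Then $\alpha(u_i)=\beta(u_i)=\alpha^*(u_i)$ and $\alpha^*(q_i)=1$, so that
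$$\alpha(q_i)=\bigl(\alpha(\pi)\,\alpha^*(\pi)\bigr)^{e_i}.$$
Thus, at every point of $F_1$, the $q_i$ with even $e_i$ are positive and the $q_i$ with odd $e_i$ have a common sign. One strict inequality therefore describes $F_1\cap\widetilde S$ within $F_1$. By Lemma~\ref{lower}(I), $\ord F_1=1$.

\emph{Part II.} Put $n:=d-1$. We start from a quadratic variant of Scheiderer's example \cite{Sch89}. Let $Q\subseteq R^n$ be the set on which the $N-1$ polynomials
$$g_{jj}:=x_j\quad(1\le j\le n),\qquad g_{ij}:=x_j(x_i-j)\quad(1\le i<j\le n)$$
are non-negative. Let $\fp_j:=(x_{j+1},\ldots,x_n)$ for $0\le j\le n$. For $j\ge 1$ apply \eqref{monomial} to $C=R[x_1,\ldots,x_j]$, with $t_1:=x_j$ and $t_{i+1}:=x_i-j$ for $i<j$. This gives a fan $G_j$ with $2^j$ points and support $\fp_j$.

On $G_j$ the polynomials $g_{il}$ with $l>j$ vanish. Those with $l<j$ are positive on $G_j$, since they are positive at the point $t=0$. Finally, $g_{jj}=t_1$ and $g_{ij}=t_1t_{i+1}$. So $G_j$ is a corner of order $j$ for $Q$. Its points have specializations with support $\fp_{j-1}$, at which the $g_{il}$ vanish for $l\ge j$ and are positive for $l<j$. Hence $G_j$ leans on $\fp_{j-1}$. The chain $G_n,\ldots,G_1$ shows that $s(Q)\ge N-1$.

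Let $\Phi$ consist of the $N$ polynomials $\|x\|^2$ and $\|x\|^2-g_{ij}(x)$, and let
$$P:=\setcond{(x,y)\in R^n\times R}{y\ge\varphi(x)\mbox{ for all }\varphi\in\Phi}.$$
Every $\varphi\in\Phi$ has a positive definite quadratic part. Choose $\mu\in R$ such that all $\varphi+\mu$ are positive on $R^n$. Then $\psi_\varphi(X,Z):=Z^2(\varphi(X/Z)+\mu)$ is a positive definite quadratic form, and the inequality $\psi_\varphi(X,Z)\le Z$ defines a solid ellipsoid. Let $E$ be the intersection of these $N$ ellipsoids. The map $(x,y)\mapsto(x,1)/(y+\mu)$ is a homeomorphism from the halfspace $H:=\{y+\mu>0\}$ onto $\{Z>0\}$, and the preimage of $E$ is $P$. In particular, $E$ has non-empty interior.

Pulling back a shortest description of $E$ and multiplying by an even power of $y+\mu$, we obtain $s(E)$ polynomials which describe $P$ within $H$. The paraboloid $\Gamma:=\{y=\|x\|^2\}$ lies in $H$, and $(x,\|x\|^2)\in P$ if and only if $x\in Q$. The set $Q$ has non-empty interior, as all $g_{ij}$ are positive at $(d,\ldots,d)$. If none of our polynomials vanished on $\Gamma$, they would all be positive at some point of $P\cap\Gamma$. This is impossible, because such a point lies on the boundary of $P$. So one of them vanishes on $\Gamma$, and the restrictions of the others describe $Q$. Hence $N\ge s(E)\ge 1+s(Q)\ge N$.
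\end{proof}

\subsection{Computing a shortest description}

In this subsection $R$ is the field of real algebraic numbers. For fixed $n$ and fixed degrees, the existence of a description by $n$ polynomials is a first-order statement. So $s(S)$ is the same over $R$ and over $\real$.

A \emph{coded corner} consists of the following finite data.
\begin{enumerate}[(a)]
\item A finitely presented $R$-algebra $C$ with elements $t_1,\ldots,t_n$ satisfying \eqref{params}, and a tuple $\xi\in(\Frac C)^d$. Each non-zero $q_i(\xi)$ is presented in the form $u_it^{e_i}$ with $u_i\in C\setminus\ft$ and $e_i\in\mathbb{Z}^n$.
\item Two sign vectors, which are the signs of the residues of the $u_i$ under some orderings $\gamma_1$ and $\gamma_{-1}$ of $\kappa(\ft)$.
\item A coset $\Lambda$ of a subgroup of $\{\pm1\}^{n+1}$. Each $(\delta,\varepsilon)\in\Lambda$ gives a point $f\mapsto\alpha_{\gamma_\delta,\varepsilon}(f(\xi))$ of $\Sper A$. We require that either $|\Lambda|\ge 2$ and exactly one element of $\Lambda$ gives a point of $\widetilde S$, or $|\Lambda|=1$ and none does.
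\end{enumerate}
The signs of the $q_i$ at these points can be read off from the data. For any choice of $\gamma_1,\gamma_{-1}$ the points form a corner of order $\max\{1,\log_2|\Lambda|\}$, whose support is the kernel of $f\mapsto f(\xi)$.

A \emph{coded chain} is a sequence of coded corners in which each member except the last has the following properties. First, $n\ge 1$ and $\xi$ is given with denominators outside $(t_1)$. Second, the kernel $\fq$ of the resulting map $A\to\Frac(C/(t_1))$ is contained in the support of the next corner. Third, all $q_i\notin\fq$ are positive on the corner. Since $C_{(t_1)}$ is convex, the corner then leans on $\fq$. So a coded chain yields a chain.

One can decide whether given data form a coded chain. Primality, ideal membership and kernels are handled by Gr\"obner bases \cite{GTZ88}, since $R$ is a computable field with a factorization algorithm. By Proposition~\ref{tilde}(III), a sign vector is admissible in (b) if and only if it is attained on a set of $R$-points of $C/\ft$ whose dimension is the Krull dimension of $C/\ft$. The dimension of a semi-algebraic set is computable \cite{BPR}.

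The next lemma adapts to chains the approximation of fans by algebraic fans, which is due to Andradas and Ruiz \cite{AR94}.

\begin{lemma} \label{coded}
There exists a coded chain of weight $s(S)$.
\end{lemma}
\begin{proof}
\emph{Step 1: Preparation of the chain.} We show that there is a chain of weight $s(S)$ in which each corner $F$ except the last, together with the prime ideal $\fq$ on which it leans, satisfies the following condition.
\begin{itemize}
\item[$(*)$] There are valuation rings $\calO\subseteq\calO'$ of $\kappa(\supp F)$ such that $\calO$ trivializes $F$, while $\calO'$ contains the image of $A$ and has center $\fq$.
\end{itemize}
Start with any chain of weight $s(S)$, and consider such a pair $F$, $\fq$. We use the notation of \eqref{hull}. Every $\alpha\in F$ has a specialization with support $\fq$. Hence $1\pm zf$ is positive at $\alpha$ for all $z\in B$ and $f\in\fq$, which shows that $\calO_\alpha$ has center $\fq$. If $F=\{\alpha\}$, then $(*)$ holds with $\calO=\calO'=\calO_\alpha$.

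Otherwise let $\calO$ trivialize $F$. If $B\not\subseteq\calO$, then $(*)$ holds with $\calO'=\calO_\alpha$, by Case~1 of Lemma~\ref{spec2}. If $B\subseteq\calO$, let $\fp'\subseteq\fq$ be the center of $\calO$, and let $\alpha'$ be the specialization of $\alpha$ with support $\fp'$. There are at most two points $\alpha'$, so the subgroup $G$ from \eqref{G:def} has index at most $2$. If $G=F$, we replace $\fq$ by $\fp'$ and take $\calO'=\calO$. If $G\ne F$, we choose $\alpha\in F\setminus G$ and replace $F$ by two corners. The first is $G$, which leans on $\fp'$ and is omitted if $|G|=1$. The second is $\{\alpha'\}$, which leans on $\fq$. Both satisfy $(*)$, and the weight is unchanged.

\emph{Step 2: Coding a corner.} Let $F$ be a corner of the prepared chain, with support $\fp$. Assume first that it is not the last one, and take $\fq,\calO,\calO'$ from $(*)$. Let $\mathcal{W}\subsetneq\mathcal{V}$ be the projective closures of the $R$-schemes defined by $\fq$ and $\fp$. By Hironaka's theorem \cite{Hir64}, there is a birational morphism $\sigma:\mathcal{Z}\to\mathcal{V}$ from a non-singular projective variety such that $\sigma^{-1}(\mathcal{W})$ is a divisor, and such that this divisor and the zeros and poles of all $q_i\notin\fp$ are contained in a divisor $D$ with simple normal crossings.

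Since $R$ is Archimedean, the convex rings $\calO$ and $\calO'$ contain $R$. Hence they have centers $z$ and $z'$ on $\mathcal{Z}$. The point $z$ lies in the closure of $z'$, and $\sigma(z')$ is the generic point $\fq$ of $\mathcal{W}$. Let $D_1$ be a component of $\sigma^{-1}(\mathcal{W})$ containing $z'$. Then $z\in D_1$ and $\sigma(D_1)=\mathcal{W}$.

Choose a regular system of parameters $t_1,\ldots,t_n$ at $z$ which includes equations of all components of $D$ through $z$, with $t_1$ defining $D_1$. Let $C$ be the coordinate ring of a sufficiently small affine neighborhood of $z$, and let $\xi$ be the image of $x$ in $\Frac C=\kappa(\fp)$. Then (a) holds, and $\ft$ is the ideal of $z$. The ring $C_{(t_1)}$ contains the image of $A$ and has center $\fq$.

The field $\kappa(\ft)$ embeds into the residue field of $\calO$. So $F$ induces on it at most two orderings $\gamma_1,\gamma_{-1}$. To $\alpha\in F$ we assign the pair $(\delta,\varepsilon)$, where $\gamma_\delta$ is the ordering induced by $\alpha$ and $\varepsilon_j:=\alpha(t_j)$. If $\gamma_1=\gamma_{-1}$, we always take $\delta=1$. This assignment preserves products of three elements, so its image is a coset $\Lambda$. By \eqref{monomial}, the orderings $\alpha$ and $\alpha_{\gamma_\delta,\varepsilon}$ give the same sign to every $q_i$. In particular, the assignment is injective. We obtain a coded corner with the same order and support as $F$. By \eqref{positive}, all $q_i\notin\fq$ are positive on it.

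The last corner is treated in the same way, with any trivializing ring $\calO$ and without $\mathcal{W}$, $\calO'$ and $D_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg:thm}]
Fix an enumeration of all finite tuples of polynomials over $R$ and an enumeration of all candidates for coded chains. The procedure is the following.
\begin{enumerate}[1:]
\item Put $j:=1$, $k:=0$, and $p:=(q_1,\ldots,q_m)$.
\item \label{loop} If the $j$-th tuple describes $S$ and is shorter than $p$, replace $p$ by it.
\item If the $j$-th candidate is a coded chain of weight greater than $k$, replace $k$ by this weight.
\item If $p$ has length $k$, return $k$ and $p$. Otherwise increase $j$ by one and go to Step~\ref{loop}.
\end{enumerate}
The test in Step~\ref{loop} is effective by the theorem of Tarski and Seidenberg \cite{BPR}. At every stage $s(S)$ lies between $k$ and the length of $p$. The length of $p$ eventually equals $s(S)$, and by Lemma~\ref{coded} so does $k$. Hence the procedure terminates with a shortest description.
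\end{proof}

\end{document}
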